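\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\title{The spectral radius of real random matrices with independent entries: exact asymptotics of the upper tail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\LCD}{LCD}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
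\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\begin{document}
\maketitle

\begin{abstract}
We study the spectral radius $\rho$ of an $n\times n$ real matrix with independent, identically distributed, centered subgaussian entries of variance $1/n$. We prove that $\Prob(\rho>r)$ is asymptotic to $\Prob(\chi^2_n>nr^2)\exp(\frac38\kappa_4(r^2-1)^2)$, where $\kappa_4$ is the fourth cumulant of the standardized entries. The formula is uniform from $r=1+n^{-1/2}(\log n)^5$ up to a fixed $r=1+\delta$, so it covers both moderate and large deviations. The entries need not be symmetric or have a density, and random sign matrices are included. We also show that the deviation is caused by a single real eigenvalue. The proof uses a smoothed formula of Kac--Rice type to turn the sign of the characteristic polynomial into an integral whose expectation can be computed one row at a time.
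\end{abstract}

\section{Introduction and statement of results}

\subsection{Introduction}

Let $x_{ij}$ be independent copies of a real random variable $\x$ of mean $0$ and variance $1$, and let
\begin{equation}
X:=n^{-1/2}(x_{ij})_{i,j=1}^n .
\end{equation}
We list the eigenvalues of $X$ with multiplicity so that $|\lambda_1|\ge|\lambda_2|\ge\dots\ge|\lambda_n|$, and put
\begin{equation}
\rho:=|\lambda_1|,\qquad \rho_+:=\max_j\Re\lambda_j .
\end{equation}
Our subject is the probability that $\rho$ or $\rho_+$ exceeds a level $r>1$. These are the probabilities that the linear systems $v_{t+1}=r^{-1}Xv_t$ and $\dot v=(X-r)v$ have exponentially growing solutions. The second system is the model of May \cite{May}.

The typical behavior of $\rho$ is well understood. Geman \cite{Geman} and Bai and Yin \cite{BY} proved that $\limsup\rho\le1$ under moment conditions. Bordenave, Chafa\"{\i} and Garc\'{\i}a-Zelada \cite{BCG} showed that finite variance suffices for $\rho\to1$ in probability. If all moments are finite, $\Prob(\rho>1+n^{-1/2+\epsilon})$ decays faster than any power of $n$ \cite{AEK}. The fluctuations of $\rho$ take place near $1+\sqrt{(\log n)/(4n)}$ and follow the Gumbel law. This was proved by Rider and Sinclair \cite{RS} for real Gaussian entries, and by Cipolloni, Erd\H{o}s and Xu \cite{CEX} for general complex entries.

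Less is known about the tail. For Gaussian entries there are exact formulas, beginning with the density of real eigenvalues found by Edelman, Kostlan and Shub \cite{EKS}, and large deviation principles follow from them \cite{XZ}. Large deviations of $\rho$ for subgaussian entries are the subject of the recent preprint of Han \cite{Han}, which is the closest work to ours. We do not use its results, and we claim no priority for statements on the logarithmic scale at a fixed $r$. For symmetric matrices, large deviation principles for the largest eigenvalue were obtained by Guionnet and Husson \cite{GH} and by Cook, Ducatez and Guionnet \cite{CDG}, who tilt the law by a spherical integral. Polynomially small tails were treated by Erd\H{o}s and Xu \cite{EX} by Green function comparison.

In this paper we determine $\Prob(\rho>r)$ and $\Prob(\rho_+>r)$ up to a factor $1+o(1)$, for every subgaussian law. The result holds throughout the moderate deviation regime, apart from a logarithmic factor at its lower end, and on an initial interval of the large deviation regime. As far as we know, no such asymptotic equivalent was available in this range for any non-Gaussian law.

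Our main identity can be derived, as in Appendix \ref{app:A}, from the contour integral formula for rank $1$ spherical integrals, found by Wang \cite{Wang} and by Mo \cite{Mo} in their work on rank $1$ external source and spiked models. That formula expresses an average over the sphere through the power $-1/2$ of a characteristic polynomial, and there it serves to remove the integral over eigenvectors. We use it in the opposite direction. With $A=\lambda-X$ we have
\[
\sgn\det A=\det A\cdot\det(A^TA)^{-1/2},
\]
and the formula replaces the second factor by an integral over one unit vector. The integrand is then a product over the rows of $X$, multiplied by a function that is affine in each row. Its expectation involves only weighted sums of independent scalar variables. We need neither a local law nor a comparison with the Gaussian ensemble.

Several other ingredients are borrowed. The identity that we obtain is a signed and smoothed formula of Kac--Rice type; for Gaussian counterparts see \cite{EKS,FK}. Spherical integrals of $A^*A$ were used by Maltsev and Osman \cite{MO} to study bulk statistics of matrices with a Gaussian component. To handle discrete entries we use the least common denominator and the net argument of Rudelson and Vershynin \cite{RV08,RV09}, which were applied to eigenvectors in \cite{Ge,LO}. The use of the second moment of the characteristic polynomial outside the unit disc follows \cite{BCG}.

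\subsection{Assumptions on the entries}

We impose two conditions.
\begin{condition}\label{c1}
The law of $\x$ does not depend on $n$, and $\E\x=0$, $\E\x^2=1$.
\end{condition}
\begin{condition}\label{c2}
There is $K>0$ such that $m(t):=\E e^{t\x}\le e^{Kt^2}$ for all $t\in\R$.
\end{condition}

\begin{rmk}
Every bounded centered variable satisfies Condition \ref{c2}. We do not assume the sharp subgaussian bound $K=1/2$.
\end{rmk}

\subsection{Preliminary notations}

Let $\kappa_3:=\E\x^3$, $\kappa_4:=\E\x^4-3$ and $\ell:=\log n$. Define
\begin{equation}
J(r):=\frac{r^2-1}{2}-\log r,\qquad \mathcal M(r):=\exp\Big(\frac38\kappa_4(r^2-1)^2\Big).
\end{equation}
We write $d\omega$ for the surface measure on the unit sphere $\Sph$, and $|\Sph|$ for its total mass. Let $g$ be a standard Gaussian vector in $\R^n$, independent of $X$. The density of $|g|/\sqrt n$ is
\begin{equation}\label{eq:fn}
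f_n(\lambda):=|\Sph|\Big(\frac n{2\pi}\Big)^{n/2}\lambda^{n-1}e^{-n\lambda^2/2}
=\sqrt{\frac n\pi}\,\frac{e^{-nJ(\lambda)}}{\lambda}\,(1+O(n^{-1})),
\end{equation}
and we set $T_n(r):=\int_r^\infty f_n(\lambda)d\lambda=\Prob(\chi_n^2>nr^2)$.

The Euclidean norm of a vector, matrix or tensor is $|\cdot|$, and the operator norm is $\|\cdot\|$. The dot product is bilinear, also for complex vectors. The adjugate of $A$ is $\adj A$. On any Euclidean space, $\varphi_\epsilon$ is the centered Gaussian density with covariance $\epsilon^2I$, and $\Phi_\epsilon:=\varphi_{\epsilon/\sqrt n}$. Constants $C,c>0$ may depend on the law of $\x$, and $n$ is always large. By the standard net bound we can fix $C_0\ge2$ with $\Prob(\|X\|>C_0)\le e^{-n}$.

\subsection{Statement of main results}

Assume Conditions \ref{c1} and \ref{c2}. There is $\delta>0$, depending only on the law of $\x$, for which the following three theorems hold.

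\begin{thm}\label{thm:main}
Uniformly for $1+n^{-1/2}(\log n)^5\le r\le1+\delta$,
\begin{align}
\Prob(\rho>r)&=T_n(r)\mathcal M(r)\,(1+O(n^{-2/5})),\\
\Prob(\rho_+>r)&=\tfrac12T_n(r)\mathcal M(r)\,(1+O(n^{-2/5})).
\end{align}
In particular, uniformly in this range,
\begin{equation}\label{eq:explicit}
\Prob(\rho>r)=\frac{1+o(1)}{\sqrt{\pi n}\,(r^2-1)}\;r^ne^{-n(r^2-1)/2}\,\exp\Big(\frac38\kappa_4(r^2-1)^2\Big).
\end{equation}
\end{thm}

\begin{rmk}
The ratio of $\Prob(\rho>r)$ to its value for Gaussian entries is asymptotic to $\mathcal M(r)$. So the tail is universal, prefactor included, whenever $r\to1$ within the stated range. If $\kappa_4\ne0$, this fails at every fixed $r\in(1,1+\delta]$. The third moment plays no role. For random signs, $\mathcal M(r)=e^{-\frac34(r^2-1)^2}$.
\end{rmk}

Theorem \ref{thm:main} is deduced from the next two results. The first gives the probability that an odd number of real eigenvalues lie to the right of $r$. It is valid all the way down to the edge.

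\begin{thm}\label{thm:sign}
Uniformly for $1\le r\le1+\delta$,
\begin{equation}
\Prob(\det(r-X)<0)=\tfrac12T_n(r)\mathcal M(r)\,(1+O(n^{-2/5})).
\end{equation}
\end{thm}

The second shows that two outliers cost at least twice as much as one. This applies in particular to a complex conjugate pair.

\begin{thm}\label{thm:two}
Uniformly for $1\le r\le1+\delta$,
\begin{equation}
\Prob(|\lambda_2|>r)\le\exp\big(-2nJ(r)+C(\log n)^8\big).
\end{equation}
\end{thm}

Thus, in the range of Theorem \ref{thm:main} and conditionally on $\rho>r$, with probability tending to $1$ there is exactly one eigenvalue of modulus greater than $r$. It is real, and its two signs are asymptotically equally likely.

\begin{rmk}
Theorem \ref{thm:main} needs a restriction on $r$ at both ends. In the Gumbel window, $\rho$ is attained by non-real eigenvalues \cite{RS}; we have not optimized the power of the logarithm. At the other end, let $\x$ be $0$ or an $N(0,2)$ variable, each with probability $1/2$. For large fixed $r$, one large diagonal entry then creates an eigenvalue beyond $r$ with probability at least $e^{-n(r+C)^2/4}$, which is much larger than $T_n(r)$. We do not determine the largest admissible $\delta$, and we do not treat complex entries.
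\end{rmk}

In Section \ref{sec:2} we compute the expected sign of the characteristic polynomial and estimate the probability of two outliers, taking Propositions \ref{prop:good}--\ref{prop:contour} for granted. The theorems follow in Section \ref{sec:3}. Propositions \ref{prop:good} and \ref{prop:annealed} are proved in Sections \ref{sec:4} and \ref{sec:5}. Appendix \ref{app:A} derives the contour integral formula, Proposition \ref{prop:contour}. Appendix \ref{app:B} contains three elementary lemmas on determinants.

\section{The sign of the characteristic polynomial and the second eigenvalue}\label{sec:2}

We treat invariant lines ($k=1$) and invariant planes ($k=2$) together. For $U\in\R^{n\times k}$ and $Z\in\R^{k\times k}$ put
\begin{equation}
\cA_ZU:=UZ-XU,
\end{equation}
and regard $\cA_Z$ as a linear operator on $\R^{n\times k}$. Let $\cZ_k$ be the set of $Z$ with $\|Z\|\le C_0$ whose eigenvalues all have modulus at least $1$. We call $U$ a \emph{frame} if $\|U^TU-I\|\le n^{-2}$. We call $(U,Z)$ an \emph{$\epsilon$-solution} if $U$ is a frame, $Z\in\cZ_k$ and $|\cA_ZU|\le3\epsilon$. For complex $z$ and $w>0$ let
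\begin{equation}
d_w(z):=\det\big((z-X)^*(z-X)+w\big).
\end{equation}

Denote the rows of $U$ by $u_j$, and let $\tilde u_j:=\sqrt n\,u_j$. We split the indices into
\[
L:=\{j:|\tilde u_j|>\ell\},\qquad V:=\{j:|\tilde u_j|\le\ell\},
\]
and define
\begin{equation}
\alpha:=\sum_{j\in L}|u_j|^2,\qquad \Sigma_p:=\sum_{j\in V}\tilde u_j^{\otimes p},\qquad
\Delta(U):=\frac{n\alpha}{100}+\frac{|\Sigma_1|^2+|\Sigma_3|^2}{n^{5/4}}.
\end{equation}
Four constants $\alpha_0\le1/4$, $B_0\ge1$, $a$ and $c_0$ will be chosen, in this order. The first depends only on $K$ and is fixed in Subsection \ref{sub:ab}. The next two are fixed in Subsection \ref{sub:arith}, and $c_0$ is any sufficiently small positive number. Following \cite{RV09}, let
\[
\LCD(U):=\inf\Big\{|\xi|:\ \xi\in\R^k,\ |\xi|\ge\frac{\sqrt n}{2B_0},\ \dist(U\xi,\Z^n)\le a\sqrt n\Big\}.
\]
For $e^{-c_0n}\le\epsilon\le n^{-10}$, a frame is \emph{$\epsilon$-good} if
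\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $\sum_j|u_j|^2\one(|\tilde u_j|>B_0)\le\alpha_0$;
\item\label{G2} $\alpha\le\alpha_0^2/B_0^2$;
\item\label{G3} $\LCD(U)>a\sqrt n/\epsilon$.
\end{enumerate}

Finally let $\tau:=1/100$. A vector $\omega\in\Sph$ is \emph{typical} if $\max_j|\tilde\omega_j|\le n^\tau$ and
\[
\Big|\sum_j\tilde\omega_j\Big|,\quad\Big|\sum_j\tilde\omega_j^3\Big|,\quad\Big|\sum_j\tilde\omega_j^4-3n\Big|\ \le\ n^{1/2+\tau}.
\]
A uniformly distributed $\omega$ is typical with probability at least $1-e^{-n^c}$. To see this, write $\omega=g/|g|$, truncate the coordinates of $g$ at $n^{\tau/10}$, and apply Hoeffding's inequality.

Our two technical tools are the following.

\begin{prop}\label{prop:good}
Let $e^{-c_0n}\le\epsilon\le n^{-10}$.
\begin{enumerate}[label=(\alph*)]
\item There is an event $\Omega_\epsilon$ of probability at least $1-e^{-cn}$ on which $\|X\|\le C_0$, and on which every $\epsilon$-solution $(U,Z)$, for $k=1,2$, has $\|Z\|\le3/2$ and $U$ $\epsilon$-good.
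\item A uniformly distributed $\omega\in\Sph$ is $\epsilon$-good with probability at least $1-e^{-cn}$.
\end{enumerate}
\end{prop}

If $\rho\ge1$ and $\|X\|\le C_0$, the real invariant line or plane belonging to $\lambda_1$ gives an exact solution with $\|Z\|\ge\rho$. Hence $\rho\le3/2$ on $\Omega_\epsilon$.

\begin{prop}\label{prop:annealed}
Let $e^{-c_0n}\le\epsilon\le n^{-10}$.
\begin{enumerate}[label=(\alph*)]
\item If $U$ is an $\epsilon$-good frame, $\|Z\|\le2$ and $1\le|z|\le2$, then
\[
\E\Big[\one(\|X\|\le C_0)\Big(1+\frac{d_{n^{-2}}(z)}{|z|^{2n}}\Big)\Phi_\epsilon(\cA_ZU)\Big]
\le\Big(\frac n{2\pi}\Big)^{kn/2}\exp\Big(-\frac n2|Z|^2+\Delta(U)+C\ell^8\Big).
\]
\item If $U$ has independent $N(0,1/n)$ entries, or if $k=1$ and $U$ is uniform on $\Sph$, then the expectation of $e^{2\Delta(U)}$ is at most $C$.
\item If $\omega\in\Sph$ is $\epsilon$-good and typical, $1\le\lambda\le2$ and $A=\lambda-X$, then
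\[
|\Sph|\;\E\big[\Phi_\epsilon(A\omega)\,\omega^T(\adj A)\,\omega\big]=f_n(\lambda)\mathcal M(\lambda)\,(1+O(n^{-2/5})).
\]
\end{enumerate}
\end{prop}

The link between these expectations and the spectrum is a deterministic formula. In it, $\Prob_g$ denotes probability with respect to $g$ alone.

\begin{prop}\label{prop:contour}
Let $X$ be any real $n\times n$ matrix with $n\ge3$. Let $\epsilon>0$, $A=\lambda-X$, and
\begin{equation}\label{eq:S}
S(\lambda):=\frac{\det A}{2\pi\ii}\int_{1-\ii\infty}^{1+\ii\infty}\frac{e^{nw/(2\epsilon^2)}}{\det(A^TA+w)^{1/2}}\,\frac{dw}w .
\end{equation}
\begin{enumerate}[label=(\alph*)]
\item If $A$ is invertible, $S(\lambda)=\sgn\det A\cdot\Prob_g(\epsilon|A^{-1}g|\le\sqrt n)$.
\item $S'(\lambda)=\int_{\Sph}F(\lambda,\omega)\,d\omega$, where $F(\lambda,\omega):=\Phi_\epsilon(A\omega)\,\omega^T(\adj A)\,\omega$.
\item For every Borel set $\mathcal B\subset\Sph$,
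\[
\int_1^2\!\!\int_{\mathcal B}|F(\lambda,\omega)|\,d\omega\,d\lambda
\le2n\,\Prob_g\big(A\omega=\epsilon g/\sqrt n\text{ for some }\lambda\in[1,2],\ \omega\in\mathcal B\big).
\]
\end{enumerate}
\end{prop}

To remove the smoothing in (a) we use a theorem of Livshyts, Tikhomirov and Vershynin.

\begin{prop}[{\cite[Theorem 1.1]{LTV}}]\label{prop:LTV}
Let $Y$ be a real $n\times n$ matrix with independent entries. Suppose that $\E|Y|^2\le K'n^2$ and that $\sup_y\Prob(|Y_{ij}-y|\le1)\le b<1$ for all $i,j$. Then the smallest singular value satisfies $\Prob(s_{\min}(Y)\le t/\sqrt n)\le Ct+2e^{-cn}$ for all $t\ge0$, where $C,c$ depend only on $K'$ and $b$.
\end{prop}

Applied to a large constant multiple of $\sqrt n(\lambda-X)$, it gives
\begin{equation}\label{eq:smin}
\Prob(s_{\min}(\lambda-X)\le t)\le Cnt+2e^{-cn}\qquad(\lambda\in[-2,2],\ t\ge0).
\end{equation}

\subsection{Computation of $\Prob(\det(r-X)<0)$ when $r\in[1,2]$}

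Take $\epsilon=e^{-c_0n}$. By Proposition \ref{prop:contour}(a),
\[
|S(\lambda)-\sgn\det A|\le\one(s_{\min}(A)\le3\epsilon)+\Prob_g(|g|>3\sqrt n).
\]
We combine this with \eqref{eq:smin} and with the bound $\rho\le3/2$ on $\Omega_\epsilon$. The result is
\[
\E S(r)=1-2\Prob(\det(r-X)<0)+O(e^{-cn}),\qquad \E S(2)=1+O(e^{-cn}).
\]
Therefore, by Proposition \ref{prop:contour}(b),
\begin{equation}\label{eq:start}
2\Prob(\det(r-X)<0)=\E\int_r^2\!\!\int_{\Sph}F(\lambda,\omega)\,d\omega\,d\lambda+O(e^{-cn}).
\end{equation}
The integral is absolutely convergent by Proposition \ref{prop:contour}(c). We divide the sphere into three parts.

\emph{Vectors that are not $\epsilon$-good.} If $|g|\le3\sqrt n$, any solution of $A\omega=\epsilon g/\sqrt n$ with $\lambda\in[1,2]$ is an $\epsilon$-solution. By Propositions \ref{prop:contour}(c) and \ref{prop:good}(a), this part contributes $O(ne^{-cn})$.

\emph{Vectors that are $\epsilon$-good but not typical.} The event $\|X\|>C_0$ contributes at most $2ne^{-n}$, again by Proposition \ref{prop:contour}(c). Since $\|\adj A\|$ is the product of the $n-1$ largest singular values of $A$,
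\[
|\omega^T(\adj A)\,\omega|\le n\,d_{n^{-2}}(\lambda)^{1/2}\le n\lambda^n\big(1+\lambda^{-2n}d_{n^{-2}}(\lambda)\big).
\]
Now apply Proposition \ref{prop:annealed}(a) with $Z=z=\lambda$, and then the Cauchy--Schwarz inequality in $\omega$ with part (b). The event $\|X\|\le C_0$ contributes at most
\[
Cn\exp\big(C\ell^8-n^c/2\big)\int_r^2f_n(\lambda)\,d\lambda .
\]

\emph{Vectors that are $\epsilon$-good and typical.} They make up a proportion $1-O(e^{-n^c})$ of the sphere, and Proposition \ref{prop:annealed}(c) applies to them.

Adding the three contributions to \eqref{eq:start}, we obtain, uniformly for $r\in[1,2]$,
\begin{equation}\label{eq:signresult}
2\Prob(\det(r-X)<0)=(1+O(n^{-2/5}))\int_r^2f_n(\lambda)\mathcal M(\lambda)\,d\lambda+O(e^{-cn}).
\end{equation}

\subsection{Estimation of $\Prob(|\lambda_2|>r)$ when $r\ge1$}

Now take $k=2$, $\epsilon=n^{-10}$ and $w=n^{-6}$. Consider the set of $Z\in\cZ_2$ whose eigenvalues $z_1,z_2$ both have modulus at least $r$. Choose an $(\epsilon/n)$-net $\mathcal N$ inside this set, with at most $n^C$ points.

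Suppose that $\Omega_\epsilon$ holds and $|\lambda_2|>r$. Outside the disc of radius $r$ there is then either a conjugate pair or a pair of real eigenvalues. In both cases $XU_0=U_0Z_0$, where $U_0^TU_0=I$ and $Z_0$ belongs to the above set. The nearest $Z\in\mathcal N$ satisfies $|\cA_ZU_0|\le\epsilon/n$.

Apply Lemma \ref{lem:volume} with $\gamma=1/n$. Every $U$ in its domain of integration forms an $\epsilon$-solution with $Z$. So $U$ is $\epsilon$-good and $\|Z\|\le3/2$. It follows that
\[
\one(\Omega_\epsilon,\ |\lambda_2|>r)\le C\,\one(\|X\|\le C_0)\sum_{Z\in\mathcal N,\ \|Z\|\le2}\det(\cA_Z^T\cA_Z+w)^{1/2}\int_{U\ \epsilon\text{-good}}\Phi_\epsilon(\cA_ZU)\,dU .
\]
By Lemma \ref{lem:schur} and the inequality of arithmetic and geometric means,
\[
\det(\cA_Z^T\cA_Z+w)^{1/2}\le|z_1z_2|^n\sum_{j=1,2}|z_j|^{-2n}d_{n^{-2}}(z_j).
\]
On the set of frames, the density of a matrix with independent $N(0,1/n)$ entries is at least $c(n/2\pi)^ne^{-n}$. Hence Proposition \ref{prop:annealed}(a) and (b) bound the expectation of the term indexed by $Z$ by
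\[
|z_1z_2|^n\exp\Big(n-\frac n2|Z|^2+C\ell^8\Big)\le\exp\big(-nJ(|z_1|)-nJ(|z_2|)+C\ell^8\big).
\]
Here we used $|Z|^2\ge|z_1|^2+|z_2|^2$. Since $J$ increases on $[1,\infty)$,
\begin{equation}\label{eq:tworesult}
\Prob(|\lambda_2|>r)\le\exp(-2nJ(r)+C\ell^8)+e^{-cn}.
\end{equation}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:sign} and \ref{thm:two}}\label{sec:3}

The matrix $-X$ satisfies Conditions \ref{c1} and \ref{c2} with the same $\kappa_4$. Let $c_*>0$ be admissible as the constant $c$ in \eqref{eq:smin}, \eqref{eq:signresult} and \eqref{eq:tworesult}, both for $X$ and for $-X$. Fix $\delta\in(0,1/2)$ with $2J(1+\delta)\le c_*$, and let $1\le r\le1+\delta$. Integrating \eqref{eq:fn} over $[r,r+1/n]$ gives
\begin{equation}\label{eq:Tlower}
T_n(r)\ge cn^{-1/2}e^{-nJ(r)}\ge cn^{-1/2}e^{-c_*n/2}.
\end{equation}

\subsection{Proofs of Theorems \ref{thm:sign} and \ref{thm:two}}

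On $[1,\infty)$ we have $(\log f_n)'\le0$ and $(\log f_n)''\le-n$. Under the probability density $f_n/T_n(r)$ on $[r,\infty)$, the variable $\lambda-r$ is therefore stochastically dominated by the modulus of an $N(0,1/n)$ variable. Since $\mathcal M$ is Lipschitz and bounded below on $[1,2]$,
\[
\int_r^2f_n(\lambda)\mathcal M(\lambda)\,d\lambda=T_n(r)\mathcal M(r)(1+O(n^{-1/2})).
\]
Together with \eqref{eq:signresult} and \eqref{eq:Tlower}, this proves Theorem \ref{thm:sign}. Theorem \ref{thm:two} follows from \eqref{eq:tworesult}, because $e^{-c_*n}\le e^{-2nJ(r)}$.

\subsection{Proof of Theorem \ref{thm:main}}

In this range $nJ(r)\ge c\ell^{10}$. By Theorem \ref{thm:two}, \eqref{eq:smin} and \eqref{eq:Tlower}, the event
\[
\{|\lambda_2|>r\}\cup\{\det(r-X)\det(r+X)=0\}
\]
has probability $O(n^{-1}T_n(r))$. Off this event, at most one eigenvalue has modulus greater than $r$, and it is real. There, $\{\rho_+>r\}$ coincides with $\{\det(r-X)<0\}$, and $\{\rho>r\}$ is the disjoint union of $\{\det(r-X)<0\}$ and $\{\det(r+X)<0\}$. Theorem \ref{thm:sign}, applied to $X$ and to $-X$, gives the first two formulas.

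Since $\sqrt n(r-1)\to\infty$, Laplace's method gives $T_n(r)=(1+o(1))f_n(r)/(nJ'(r))$. This yields \eqref{eq:explicit}.

\section{Proof of Proposition \ref{prop:good}}\label{sec:4}

Let $x=(x_1,\dots,x_n)$ be a row of independent copies of $\x$. For $h>0$ and $s\in\R^k$ put $p_{U,h}(s):=\E\varphi_h(s-xU)$. By independence of the rows of $X$,
\begin{equation}\label{eq:product}
\E\Phi_h(\cA_ZU)=n^{kn/2}\prod_{i=1}^np_{U,h}(s_i),\qquad s_i:=\tilde u_iZ .
\end{equation}

\subsection{Exclusion of localized solutions}

\begin{lem}\label{lem:macro}
For every $\eta\in(0,1)$ there are $B,c>0$ such that the following holds with probability at least $1-e^{-cn}$. Every $n^{-10}$-solution $(U,Z)$ satisfies
\begin{equation}\label{eq:macro}
\|Z\|\le1+\eta,\qquad\sum_j|u_j|^2\one(|\tilde u_j|>B)\le\eta .
\end{equation}
\end{lem}

\begin{proof}
For $\|U\|\le2$ the vector $xU$ is uniformly subgaussian. Hence there are $c_1,C_1>0$ such that, for all such $U$ and all $h\le1$,
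\begin{equation}\label{eq:ptail}
p_{U,h}(s)\le C_he^{-4c_1|s|^2},\qquad\int e^{c_1|s|^2}p_{U,h}(s)\,ds\le C_1 .
\end{equation}
Let $\mathcal Q$ be the class of probability densities $q$ on $\R^k$ such that $\int e^{c_1|s|^2}q\le2C_1$ and $\int(s\cdot\theta)^2q\le1+\eta/4$ for all unit vectors $\theta$. Let $\mathcal E$ be the set of $(s_1,\dots,s_n)\in(\R^k)^n$ for which
\[
\max_{|\theta|=1}\frac1n\sum_i(s_i\cdot\theta)^2\ge1+\eta
\qquad\text{or}\qquad
\frac1n\sum_i\Big(|s_i|-\frac B{2C_0}\Big)_+^2\ge\frac{\eta}{16C_0^2}.
\]
Choose $B$ so large that the mean of $(|s|-B/(2C_0))_+^2$ is at most $\eta/(32C_0^2)$ for all $q\in\mathcal Q$. Bernstein's inequality and a finite net in $\theta$ give $c_2=c_2(\eta)\in(0,1)$ with
\begin{equation}\label{eq:bern}
q^{\otimes n}(\mathcal E)\le e^{-c_2n}\qquad(q\in\mathcal Q).
\end{equation}

Put $\gamma:=c_2/10$. By Lemmas \ref{lem:second} and \ref{lem:schur} and Markov's inequality, there is a constant $w>0$ such that for each $Z\in\cZ_k$,
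\begin{equation}\label{eq:detmarkov}
\Prob\big(\det(\cA_Z^T\cA_Z+w)^{1/2}>e^{\gamma n}|\det Z|^n\big)\le2e^{-\gamma n/2}.
\end{equation}
Next take a constant $h>0$ with $h/\sqrt w$ sufficiently small in terms of $\eta$. Let $\mathcal N\subset\cZ_k$ be a finite $(\gamma h/4)$-net.

Suppose that an $n^{-10}$-solution $(U_0,Z_0)$ violates \eqref{eq:macro}. Note that $\|Z_0^{-1}\|\le C_0$, because $|\det Z_0|\ge1$ and $k\le2$. So the rows of $\sqrt nU_0Z_0$ satisfy one of the inequalities defining $\mathcal E$ with a margin: the right-hand sides can be replaced by $1+2\eta$ and $\eta/(4C_0^2)$. The square roots of the left-hand sides are $1$-Lipschitz functions of $U_0Z_0$. Let $Z\in\mathcal N$ be nearest to $Z_0$. Then every $U$ with $|U-U_0|\le2h/\sqrt w$ lies in
\[
\mathcal U_Z:=\{U:\ \|U\|^2\le1+\eta/16,\ (\tilde u_iZ)_{i\le n}\in\mathcal E\}.
\]
Also $|\cA_ZU_0|\le\gamma h$. By Lemma \ref{lem:volume}, \eqref{eq:detmarkov}, Markov's inequality and \eqref{eq:product}, the probability that a violating solution exists is at most
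\begin{equation}\label{eq:macrobound}
\sum_{Z\in\mathcal N}\Big(2e^{-\gamma n/2}+2e^{4\gamma n}\,n^{kn/2}|\det Z|^n\int_{\mathcal U_Z}\prod_ip_{U,h}(s_i)\,dU\Big).
\end{equation}

It remains to deal with the dependence of $p_{U,h}$ on $U$. Consider these densities for all $n$ and all $U$ with $\|U\|^2\le1+\eta/16$. They are uniformly Lipschitz, they obey \eqref{eq:ptail}, and their covariance is at most $(1+\eta/8)I$. By the Arzel\`a--Ascoli theorem, the functions $e^{2c_1|s|^2}p_{U,h}(s)$ form a totally bounded family in the supremum norm. Take a fine finite net of this family, and add a small multiple of $e^{-2c_1|s|^2}$ to the corresponding densities. After normalizing we obtain $q_1,\dots,q_R\in\mathcal Q$, with $R$ independent of $n$, such that each $p_{U,h}$ is bounded by $e^\gamma q_j$ for some $j$. Thus
\[
\prod_ip_{U,h}(s_i)\le e^{\gamma n}\sum_{j=1}^R\prod_iq_j(s_i).
\]
The Jacobian of $U\mapsto(s_i)$ is exactly $n^{kn/2}|\det Z|^n$. By \eqref{eq:bern}, the second term in \eqref{eq:macrobound} is therefore at most $2Re^{(5\gamma-c_2)n}$. This proves the lemma.
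\end{proof}

\subsection{Exclusion of arithmetic structure}\label{sub:arith}

Apply Lemma \ref{lem:macro} with $\eta=\alpha_0$, and let $B_0\ge1$ be at least the resulting $B$. Apply it again with $\eta=\alpha_0^2/B_0^2$, noting that $\ell$ eventually exceeds any constant. This gives $\|Z\|\le3/2$, \ref{G1} and \ref{G2} in part (a). For $\omega=g/|g|$, Bernstein's inequality gives \ref{G1} and \ref{G2} with probability $1-e^{-cn}$, provided that $B_0$ was taken large enough. It remains to prove \ref{G3}.

We first bound the characteristic function, in a form that will also serve in Section \ref{sec:5}. Let $\x'$ be an independent copy of $\x$. For real $t,b$,
\[
\frac{|m(t+\ii b)|^2}{m(t)^2}=1-\frac{\E\big[e^{t(\x+\x')}(1-\cos b(\x-\x'))\big]}{m(t)^2}.
\]
Choose $y_0>0$ and an event of positive probability on which $\x,\x'$ are bounded and $y:=|\x-\x'|/(2\pi)$ lies in $[y_0,2y_0]$. Writing $\E_y$ for expectation conditional on this event, we get
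\begin{equation}\label{eq:onechar}
\frac{|m(t+\ii b)|}{m(t)}\le\exp\big(-c_T\,\E_y\dist(by,\Z)^2\big)\qquad(|t|\le T).
\end{equation}

Let $U$ be a frame satisfying \ref{G1}. Put $B_1:=\max(B_0,2/a)$ and $I:=\{j:|\tilde u_j|\le B_1\}$. We bound $\sum_{j\in I}\dist(y\,\xi\cdot u_j,\Z)^2$ from below in two cases.
\begin{itemize}
\item If $y|\xi|\le\sqrt n/(2B_0)$, the indices with $|\tilde u_j|\le B_0$ have $|y\,\xi\cdot u_j|\le1/2$. By \ref{G1} they contribute at least $y^2|\xi|^2/2$.
\item If $\sqrt n/(2B_0)\le y|\xi|<\LCD(U)$, the sum over all $j$ exceeds $a^2n$. At most $3n/B_1^2$ indices lie outside $I$, and each contributes at most $1/4$. So the sum over $I$ exceeds $a^2n/2$.
\end{itemize}
Consequently, if $|t_j|\le T$ for $j\in I$ and $2y_0|\xi|<\LCD(U)$, then
\begin{equation}\label{eq:char}
\prod_{j\in I}\frac{|m(t_j+\ii\,\xi\cdot u_j)|}{m(t_j)}\le\exp\big(-c_T\min(|\xi|^2,a^2n)\big).
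\end{equation}
Here $c_T$ depends only on $T$ and the law of $\x$. The same proof shows that omitting two factors on the left costs only a constant factor on the right.

Now let $D$ run over the numbers $2^j\sqrt n/(2B_0)$, $j\ge0$, that do not exceed $a\sqrt n/\epsilon$. There are at most $Cn$ of them. Let $\mathcal F_D$ be the set of frames that satisfy \ref{G1} and $D\le\LCD(U)\le2D$. Put $h:=a\sqrt n/D$. We assume $a\le1/(2B_0)$, so that $\epsilon\le h\le1$. In the rest of this subsection the constants $C,c$ do not depend on $a$.

\emph{A small ball estimate.} For $U\in\mathcal F_D$, Fourier inversion and \eqref{eq:char} with $T=0$ give
\[
p_{U,h}(s)\le\int e^{-h^2|\xi|^2/2}\prod_j|m(\ii\,\xi\cdot u_j)|\,d\xi\le C+Ch^{-k}e^{-ca^2n}.
\]
In the region $2y_0|\xi|\ge D$ we used only the Gaussian factor and $hD=a\sqrt n$. If $c_0$ is small in terms of $a$, the right-hand side is at most $C$. By \eqref{eq:product} and Markov's inequality, for each $Z$ and each fixed $C'$,
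\begin{equation}\label{eq:smallball}
\Prob(|\cA_ZU|\le C'h)\le(Ch)^{kn}.
\end{equation}

\emph{A net.} For $U\in\mathcal F_D$ there are $\xi$ with $D\le|\xi|\le2D$ and $\mathbf p\in\Z^n$ with $|U\xi-\mathbf p|\le a\sqrt n$. With $\theta=\xi/|\xi|$, the vector $U\theta$ is thus within $h$ of $\mathbf p/|\xi|$. Since $|\mathbf p|\le4D$, there are at most $(CB_0D/\sqrt n)^n=(CB_0a/h)^n$ choices of $\mathbf p$. There are $Ch^{-2}$ choices of $\theta$ and $|\xi|/D$ to precision $h$. If $k=2$, there are $(C/h)^n$ choices of $U\theta^\perp$ to precision $h$. So $\mathcal F_D$ contains a $Ch$-net of size at most
\begin{equation}\label{eq:net}
Ch^{-2}(CB_0a)^nh^{-kn}.
\end{equation}
The set $\cZ_k$ has an $h$-net of size at most $Ch^{-4}$.

If $\|X\|\le C_0$, an $\epsilon$-solution with $U\in\mathcal F_D$ gives a pair of net points with $|\cA_ZU|\le Ch$. By \eqref{eq:smallball} and \eqref{eq:net}, this has probability at most $C\epsilon^{-6}(CB_0a)^n$. For $k=1$, a cap of radius $Ch$ has normalized measure at most $(Ch)^{n-1}$, so the same expression bounds the normalized measure of $\mathcal F_D\cap\Sph$. Fix $a$ with $CB_0a\le e^{-2}$, take $c_0\le1/12$, and sum over $D$. This gives \ref{G3} in both parts, and completes the proof of Proposition \ref{prop:good}.

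\section{Proof of Proposition \ref{prop:annealed}}\label{sec:5}

\subsection{A formula for one row}

Fix an $\epsilon$-good frame $U$. For a function $f$ of the row $x$, define
\[
\langle f\rangle_s:=\E[f(x)\varphi_\epsilon(s-xU)],\qquad
W_f(\zeta):=e^{(\epsilon^2-1)\zeta\cdot\zeta/2}\,\E[f(x)e^{\zeta\cdot xU}],\qquad W:=W_1 .
\]
Throughout this section $\zeta=s+\ii\xi$ with $s,\xi\in\R^k$.

\begin{lem}\label{lem:fourier}
Let $|s|\le4\sqrt n$. Let $f$ be $1$, $x_j$ or $x_jx_{j'}$, where $|s\cdot u_j|,|s\cdot u_{j'}|\le1$. Then
\begin{equation}\label{eq:fourier}
\langle f\rangle_s=\varphi_1(s)\Big[\int_{|\xi|\le\ell}\varphi_1(\xi)W_f(s+\ii\xi)\,d\xi+O\big(e^{-c\ell^2}W(s)\big)\Big].
\end{equation}
\end{lem}

\begin{proof}
We have $\varphi_\epsilon(y)=(2\pi)^{-k}\int e^{-\zeta\cdot y+\epsilon^2\zeta\cdot\zeta/2}d\xi$, and $\zeta\cdot\zeta/2-\zeta\cdot s=-(|s|^2+|\xi|^2)/2$. Hence \eqref{eq:fourier} is exact if the integral is taken over all of $\R^k$.

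For $j\in I$ we have $|s\cdot u_j|\le4B_1$. The coordinates that appear in $f$ contribute a bounded factor, and for the others $|m(\zeta\cdot u_j)|\le m(s\cdot u_j)$. So \eqref{eq:char} and \ref{G3} give
\[
\frac{\varphi_1(\xi)|W_f(\zeta)|}{W(s)}\le Ce^{-\epsilon^2|\xi|^2/2}\times
\begin{cases}
e^{-c|\xi|^2}+e^{-cn}&\text{if }2y_0|\xi|\le a\sqrt n/\epsilon,\\
1&\text{otherwise.}
\end{cases}
\]
The integral of this over $|\xi|>\ell$ is at most $Ce^{-c\ell^2}+C\epsilon^{-k}e^{-cn}$. The constant $c$ does not depend on $c_0$, so the claim follows when $c_0$ is small.
\end{proof}

Since $U$ is a frame and $\epsilon\le n^{-10}$,
\begin{equation}\label{eq:Wprod}
W(\zeta)=e^{O(|\zeta|^2/n^2)}\prod_jm(\zeta\cdot u_j)e^{-(\zeta\cdot u_j)^2/2}.
\end{equation}
Near the origin, $\Lambda:=\log m$ is analytic, and
\[
\Lambda(t)=\frac{t^2}2+\frac{\kappa_3t^3}6+\frac{\kappa_4t^4}{24}+O(|t|^5).
\]
Let $v\in\R^n$ satisfy $U^Tv=0$, and suppose that $|\zeta\cdot u_j|\le\beta$ on the support of $v$, with $\beta$ small. The linear terms in $\sum_jv_j\Lambda'(\zeta\cdot u_j)$ cancel. Writing $|v|_1=\sum_j|v_j|$, we get
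\begin{align}
W_{x\cdot v}(\zeta)&=W(\zeta)\sum_jv_j\Lambda'(\zeta\cdot u_j)=W(\zeta)\,O(\beta^2|v|_1),\label{eq:first}\\
W_{(x\cdot v)^2}(\zeta)&=W(\zeta)\Big[\sum_jv_j^2\Lambda''(\zeta\cdot u_j)+\Big(\sum_jv_j\Lambda'(\zeta\cdot u_j)\Big)^2\Big]\notag\\
&=W(\zeta)\big[|v|^2+O(\beta|v|^2+\beta^4|v|_1^2)\big].\label{eq:second}
\end{align}

\subsection{Proof of parts (a) and (b)}\label{sub:ab}

Let $s_i=\tilde u_iZ$, so that $|s_i|\le2|\tilde u_i|\le4\sqrt n$. Define
\[
\bar p_i:=\varphi_1(s_i)\Big[\int_{|\xi|\le\ell}\varphi_1(\xi)|W(s_i+\ii\xi)|\,d\xi+n^{-10}W(s_i)\Big].
\]
By Lemma \ref{lem:fourier}, $\langle1\rangle_{s_i}\le\bar p_i$.

\emph{Step 1: the product of the $\bar p_i$.} The constants in this step depend only on $K$. Let $\psi(y):=\min(y^2,y^3)$. Taylor's formula for small $|t|$ and Condition \ref{c2} for other $t$ show that
\begin{equation}\label{eq:psi}
|m(t)e^{-t^2/2}|\le e^{C\psi(|t|)}\qquad(t\in\mathbb C).
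\end{equation}
For $i\in L$ we have $|u_i|\le\sqrt\alpha$. Thus \ref{G1} and \ref{G2} give
\begin{equation}\label{eq:psisum}
\sum_{i\in L}\sum_{j=1}^n\psi(\sqrt n|u_i||u_j|)
\le n\alpha\sum_j|u_j|^2\min(1,\sqrt\alpha\,|\tilde u_j|)
\le n\alpha(\alpha_0+3B_0\sqrt\alpha)\le4\alpha_0n\alpha .
\end{equation}

If $i\in L$ and $|\xi|\le\ell$, then $|\zeta|\le3|\tilde u_i|$. By \eqref{eq:Wprod} and \eqref{eq:psi},
\begin{equation}\label{eq:rowL}
\bar p_i\le C\varphi_1(s_i)\exp\Big(C\sum_j\psi(\sqrt n|u_i||u_j|)\Big).
\end{equation}

If $i\in V$ and $|\xi|\le\ell$, then $|\zeta|\le3\ell$. We use Taylor's formula for $j\in V$ and \eqref{eq:psi} for $j\in L$, and find
\[
|W(\zeta)|\le\exp\Big(P_1(\xi)+P_2(\xi)+C\sum_{j\in L}\psi(\sqrt n|u_i||u_j|)+\frac{C\ell^6}n\Big),
\]
where
\[
P_1(\xi):=\frac{\kappa_3}6\Re\sum_{j\in V}(\zeta\cdot u_j)^3=O(\ell^4n^{-1/2}),\qquad
P_2(\xi):=C\min(\alpha|\xi|^2,\alpha^{3/2}|\xi|^3).
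\]
If $\alpha_0$ is small, then $e^{2P_2}\le1+C\alpha^{3/2}|\xi|^3e^{|\xi|^2/4}$, and so $\int\varphi_1e^{2P_2}\le e^{C\alpha^{3/2}}$. Expanding the exponential gives $\int_{|\xi|\le\ell}\varphi_1e^{2P_1}\le\exp(2\pi_i+C\ell^8/n)$, with
\[
\pi_i:=\int_{\R^k}\varphi_1P_1=\frac{\kappa_3}6\sum_{j\in V}\big[(s_i\cdot u_j)^3-3(s_i\cdot u_j)|u_j|^2\big].
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:rowV}
\bar p_i\le\varphi_1(s_i)\exp\Big(\pi_i+C\alpha^{3/2}+C\sum_{j\in L}\psi(\sqrt n|u_i||u_j|)+\frac{C\ell^8}n\Big).
\end{equation}

We have $|\sum_{i\in V}\pi_i|\le Cn^{-3/2}(|\Sigma_1|^2+|\Sigma_3|^2)$. Also $\sqrt\alpha\le\alpha_0$ and $\sum_i|s_i|^2=n|Z|^2+O(1/n)$. Multiply \eqref{eq:rowL} and \eqref{eq:rowV} over all rows and use \eqref{eq:psisum}. The terms containing $\psi$ or $\alpha^{3/2}$ add up to at most $C\alpha_0n\alpha$. We fix $\alpha_0$ so that $C\alpha_0\le1/200$, and obtain
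\begin{equation}\label{eq:pbar}
\prod_i\bar p_i\le(2\pi)^{-kn/2}\exp\Big(-\frac n2|Z|^2+\Delta(U)-\frac{n\alpha}{200}+C|L|+C\ell^8\Big).
\end{equation}

\emph{Step 2: the determinant.} Let $Q$ be the orthogonal projection of $\R^V$ onto $\{v\in\R^V:U^Tv=0\}$. Let $\tilde A:=(z-X_{VV})Q$. After padding with zeros, $\tilde A$ differs from $z-X$ by a matrix of rank at most $2|L|+k$. By interlacing of singular values, on the event $\|X\|\le C_0$,
\begin{equation}\label{eq:interlace}
d_{n^{-2}}(z)\le n^{C(|L|+1)}\det(\tilde A^*\tilde A+n^{-2}).
\end{equation}

Let $\mu$ be the law of $x$. The measure $\varphi_\epsilon(s_i-xU)\mu(dx)$ is dominated by $\bar p_i\nu_i$, where
\[
\nu_i(dx):=\bar p_i^{\,-1}\big[\varphi_\epsilon(s_i-xU)+\bar p_i-\langle1\rangle_{s_i}\big]\mu(dx)
\]
is a probability measure. Let $i\in V$, and let $v$ be a unit vector in the range of $Q$. Use Lemma \ref{lem:fourier} together with \eqref{eq:first} and \eqref{eq:second}, where $\beta=3\ell^2n^{-1/2}$ and $|v|_1\le\sqrt n$. This gives
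\[
\Big|\int x\cdot v\,d\nu_i\Big|\le C\ell^4n^{-1/2},\qquad\int(x\cdot v)^2d\nu_i\le1+C\ell^4n^{-1/2}.
\]

Now let the rows of $\sqrt nX$ be independent with laws $\nu_i$. The rows of $\tilde A$ then have covariance at most $(1+C\ell^4n^{-1/2})I/n$. The mean of $\tilde A$ is $zQ-M$, where $M=MQ$ has rows of norm at most $C\ell^4/n$. Hence $|zQ-M|^2\le|V||z|^2+C\ell^4$. By Lemma \ref{lem:second}, the expectation of $\det(\tilde A^*\tilde A+n^{-2})$ under this law is at most $|z|^{2n}e^{C\ell^8}$.

By \eqref{eq:interlace}, the left-hand side in part (a) is therefore at most
\[
n^{kn/2}e^{C\ell|L|+C\ell^8}\prod_i\bar p_i .
\]
Since $|L|\le n\alpha/\ell^2$, the term $-n\alpha/200$ in \eqref{eq:pbar} absorbs $C\ell|L|$. Part (a) follows.

\emph{Step 3: part (b).} By H\"older's inequality we may treat the terms of $\Delta$ separately. In the Gaussian case,
\[
\E e^{n\alpha/25}\le(1+e^{-c\ell^2})^n\le2 .
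\]
On the sphere, $g/|g|$ is independent of the event $|g|^2\ge n/2$, which has probability at least $1/2$. On that event $n\alpha\le2\sum_jg_j^2\one(|g_j|>\ell/2)$, so the same computation applies.

In both cases the law of $U$ is invariant under independent changes of sign of its rows. Conditionally on the rows up to sign, each entry of $\Sigma_1$ and $\Sigma_3$ is subgaussian with variance proxy $n\ell^6=o(n^{5/4})$. This proves (b).

\subsection{Proof of part (c)}

Here $k=1$, $U=\omega$ and $s_i=\lambda\tilde\omega_i$. For $|\xi|\le\ell$ we have $|\zeta|\le3n^\tau$ and $|\zeta\omega_j|\le\beta:=3n^{-1/2+2\tau}$. As $\omega$ is typical,
\[
\sum_j\omega_j^3=O(n^{-1+\tau}),\qquad\sum_j\omega_j^4=\frac3n+O(n^{-3/2+\tau}).
\]
So \eqref{eq:Wprod} gives
\[
W(\zeta)=1+\frac{\kappa_3}6\zeta^3\sum_j\omega_j^3+\frac{\kappa_4}{8n}\zeta^4+O(n^{-3/2+8\tau}).
\]
The Gaussian averages of $\zeta^3$ and $\zeta^4$ over $\xi$ are $H_3(s)=s^3-3s$ and $H_4(s)=s^4-6s^2+3$. By Lemma \ref{lem:fourier},
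\[
\langle1\rangle_{s_i}=\varphi_1(s_i)\exp\Big(\frac{\kappa_3}6H_3(s_i)\sum_j\omega_j^3+\frac{\kappa_4}{8n}H_4(s_i)+O(n^{-3/2+8\tau})\Big).
\]
Moreover $\sum_iH_3(s_i)=O(n^{1/2+\tau})$ and $\sum_iH_4(s_i)=3n(\lambda^2-1)^2+O(n^{1/2+\tau})$. Hence
\begin{equation}\label{eq:mass}
\E\Phi_\epsilon(A\omega)=\Big(\frac n{2\pi}\Big)^{n/2}e^{-n\lambda^2/2}\mathcal M(\lambda)\,(1+O(n^{-2/5})).
\end{equation}

The function $\omega^T(\adj A)\,\omega=\frac d{dt}\det(A+t\omega\omega^T)|_{t=0}$ is affine in each row of $A$. The weight $\Phi_\epsilon(A\omega)$ is a product over the rows. Therefore, exactly,
\begin{equation}\label{eq:affine}
\E\big[\Phi_\epsilon(A\omega)\,\omega^T(\adj A)\,\omega\big]=\E\Phi_\epsilon(A\omega)\cdot\omega^T\adj(\lambda-M)\,\omega,
\qquad M_{ij}:=\frac{\langle x_j\rangle_{s_i}}{\sqrt n\,\langle1\rangle_{s_i}} .
\end{equation}
Let $Q=I-\omega\omega^T$. The last factor in \eqref{eq:affine} is the determinant of $\lambda-QMQ$ on $\omega^\perp$.

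Apply Lemma \ref{lem:fourier} and \eqref{eq:first} with $v=Qe_j$, for which $|v|_1\le2n^\tau$. They show that every entry of $MQ$ is $O(n^{-3/2+5\tau})$. So both $\Tr(QMQ)=\Tr(MQ)$ and $|QMQ|$ are $O(n^{-1/2+5\tau})$. Expanding the logarithm of the determinant, we find
\[
\omega^T\adj(\lambda-M)\,\omega=\lambda^{n-1}(1+O(n^{-2/5})).
\]
Part (c) now follows from \eqref{eq:mass}, \eqref{eq:affine} and \eqref{eq:fn}.

\appendix

\section{Contour integral formula for the sign of a determinant}\label{app:A}

We prove Proposition \ref{prop:contour}. Put $h:=\epsilon/\sqrt n$. Contour integrals run upward along $\Re w=1$. Square roots of determinants are products of principal square roots over the eigenvalues.

For a real symmetric $Y$ with $Y+1$ positive definite, the rank $1$ formula of \cite{Wang,Mo} reads
\begin{equation}\label{eq:rankone}
(2\pi h^2)^{-n/2}\int_{\Sph}e^{-\omega^TY\omega/(2h^2)}d\omega=\frac1{2\pi\ii h^2}\int\frac{e^{w/(2h^2)}}{\det(Y+w)^{1/2}}\,dw .
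\end{equation}
It holds for all $n\ge3$. Indeed, the Gaussian integral in polar coordinates is
\[
\frac{(2\pi h^2)^{n/2}}{\det(Y+w)^{1/2}}=\frac12\int_0^\infty e^{-wq/(2h^2)}q^{n/2-1}\int_{\Sph}e^{-q\,\omega^TY\omega/(2h^2)}d\omega\,dq,
\]
and \eqref{eq:rankone} is the inverse Laplace transform at $q=1$. Let $B$ be any real matrix. Differentiating \eqref{eq:rankone} in $Y$, in the direction $B+B^T$, gives
\begin{equation}\label{eq:insertion}
(2\pi h^2)^{-n/2}\int_{\Sph}\omega^TB\omega\;e^{-\omega^TY\omega/(2h^2)}d\omega
=\frac1{2\pi\ii}\int\frac{e^{w/(2h^2)}\Tr[(Y+w)^{-1}B]}{\det(Y+w)^{1/2}}\,dw .
\end{equation}

(a) For invertible $A$, the expectation of $e^{-w|A^{-1}g|^2/2}$ is $|\det A|\det(A^TA+w)^{-1/2}$. The claim is the Laplace inversion formula for the distribution function of $|A^{-1}g|^2$ at the point $h^{-2}$.

(b) For invertible $A$ we have $A^{-1}-(A^TA+w)^{-1}A^T=w(A^TA+w)^{-1}A^{-1}$. It follows that
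\[
\frac{\partial}{\partial\lambda}\frac{\det A}{\det(A^TA+w)^{1/2}}=w\,\frac{\Tr[(A^TA+w)^{-1}\adj A]}{\det(A^TA+w)^{1/2}},
\]
and by continuity this holds for all real $\lambda$. The factor $w$ cancels the pole in \eqref{eq:S}. Now use \eqref{eq:insertion} with $Y=A^TA$ and $B=\adj A$.

(c) The map $(\lambda,\omega)\mapsto(\lambda-X)\omega$ from $\R\times\Sph$ to $\R^n$ has Jacobian $|\omega^T(\adj A)\,\omega|$. By the area formula, the integral in (c) is the expected number of solutions of $A\omega=hg$ in $[1,2]\times\mathcal B$. Almost surely, $g$ lies outside the range of $\lambda-X$ for each real eigenvalue $\lambda$. Every solution then has $\omega=hA^{-1}g$, and its $\lambda$ is a root of $(\det A)^2-h^2|(\adj A)g|^2$. This is a monic polynomial of degree $2n$, so there are at most $2n$ solutions. \qed

\section{Three lemmas on determinants}\label{app:B}

\begin{lem}\label{lem:second}
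Let $A$ be a complex $p\times p$ matrix, $p\le n$, with independent rows $a_i$ and with mean $B$. Suppose that each row has covariance at most $(1+\gamma)I/n$, where $0\le\gamma\le1$. Suppose also that $|B|^2\le p\varrho^2+b$, where $\varrho\ge1$ and $b\ge0$. Then for $0<w\le1$,
\[
\E\det(A^*A+w)\le Cn\,\varrho^{2n}\exp\big(b+Cn(\gamma^2+w^{2/3})\big).
\]
\end{lem}

\begin{proof}
For positive definite $R$ we have $\det(R+a_i^*a_i)=(1+a_iR^{-1}a_i^*)\det R$. So the expectation depends only on the matrices $\E a_i^*a_i$, and it increases with each of them. We may therefore assume that $A-B$ has independent Gaussian entries of variance $\sigma^2=(1+\gamma)/n$.

Expand $\det(A^*A+w)$ in squared minors of $A$, and expand each of those in minors of $B$ and of $A-B$. Distinct minors of $A-B$ are orthogonal, and those of order $j$ have second moment $j!\sigma^{2j}$. A squared minor of $B$ of order $p-d$ thus receives the coefficient
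\[
\sum_j\binom dj^2j!\,\sigma^{2j}w^{d-j}=\E|\sqrt w+\sigma q|^{2d},
\]
where $q$ is a standard complex Gaussian variable. This proves the known duality
\[
\E\det(A^*A+w)=\E\det\big(B^*B+|\sqrt w+\sigma q|^2\big).
\]
By the inequality of arithmetic and geometric means, the right-hand side is at most
\[
\varrho^{2n}e^b\,\E\big(1+|\sqrt w+\sigma q|^2\big)^n .
\]
Since $|\sqrt w+\sigma q|^2\le2w^{2/3}+(1+w^{1/3})\sigma^2|q|^2$, the last expectation is at most
\[
e^{2nw^{2/3}}\int_0^\infty ne^{-ny}\big(1+(1+\gamma+2w^{1/3})y\big)^ndy .
\]
For $\theta\ge1$ and $y'\ge0$ we have $\log(1+\theta y')-y'\le(\theta-1)^2/2$. Apply this with $y'=(1-1/n)y$ and $\theta=(1+\gamma+2w^{1/3})/(1-1/n)$. The remaining factor $ne^{-y}$ integrates to $n$.
\end{proof}

\begin{lem}\label{lem:schur}
If $Z\in\cZ_k$ has eigenvalues $z_j$ and $0<w\le1$, then
\[
\det(\cA_Z^T\cA_Z+w)\le\prod_{j=1}^kd_{w'}(z_j),\qquad w':=(C_0^2+2)\sqrt w .
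\]
\end{lem}

\begin{proof}
The case $k=1$ is immediate. For $k=2$, put $Z$ in complex Schur form. Then $\cA_Z$ is unitarily equivalent to $\left(\begin{smallmatrix}A_1&0\\ bI&A_2\end{smallmatrix}\right)$, where $A_j=z_j-X$ and $|b|\le C_0$. Taking a Schur complement,
\[
\det(\cA_Z^T\cA_Z+w)=\det(A_2^*A_2+w)\det(A_1^*A_1+w+T),\qquad T:=|b|^2w(A_2A_2^*+w)^{-1}.
\]
The last determinant is at most $\det(A_1^*A_1+2\sqrt w)\det(I+T/\sqrt w)$. Finally,
\[
\det(A_2^*A_2+w)\det(I+T/\sqrt w)=\det(A_2^*A_2+w+|b|^2\sqrt w).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:volume}
Let $k\le2$, $h,w>0$ and $0<\gamma\le1$. If $|\cA_ZU_0|\le\gamma h$, then
\[
\int_{\{U:\ |U-U_0|\le2h/\sqrt w,\ |\cA_ZU|\le3h\}}\Phi_h(\cA_ZU)\,dU\ \ge\ \tfrac12e^{-3\gamma n}\det(\cA_Z^T\cA_Z+w)^{-1/2}.
\]
\end{lem}

\begin{proof}
Let $Y\in\R^{n\times k}$ be a centered Gaussian matrix with covariance $(h^2/n)(\cA_Z^T\cA_Z+w)^{-1}$. Its density is at most $\det(\cA_Z^T\cA_Z+w)^{1/2}\Phi_h(\cA_ZY)$. The mean of $|\cA_ZY|^2+w|Y|^2$ is $kh^2$, so this quantity is at most $4h^2$ with probability at least $1/2$. For such $Y$, the point $U=U_0+Y$ lies in the domain of integration, and $\Phi_h(\cA_ZU)\ge e^{-3\gamma n}\Phi_h(\cA_ZY)$.
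\end{proof}

\begin{thebibliography}{99}

\bibitem{AEK} J.~Alt, L.~Erd\H{o}s and T.~Kr\"uger. Spectral radius of random matrices with independent entries. \emph{Probab. Math. Phys.} 2 (2021).

\bibitem{BY} Z.~D. Bai and Y.~Q. Yin. Limiting behavior of the norm of products of random matrices and two problems of Geman--Hwang. \emph{Probab. Theory Related Fields} 73 (1986).

\bibitem{BCG} C.~Bordenave, D.~Chafa\"{\i} and D.~Garc\'{\i}a-Zelada. Convergence of the spectral radius of a random matrix through its characteristic polynomial. \emph{Probab. Theory Related Fields} 182 (2022).

\bibitem{CEX} G.~Cipolloni, L.~Erd\H{o}s and Y.~Xu. Universality of extremal eigenvalues of large random matrices. arXiv:2312.08325.

\bibitem{CDG} N.~A. Cook, R.~Ducatez and A.~Guionnet. Full large deviation principles for the largest eigenvalue of sub-Gaussian Wigner matrices. arXiv:2302.14823.

\bibitem{EKS} A.~Edelman, E.~Kostlan and M.~Shub. How many eigenvalues of a random matrix are real? \emph{J. Amer. Math. Soc.} 7 (1994).

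\bibitem{EX} L.~Erd\H{o}s and Y.~Xu. Small deviation estimates for the largest eigenvalue of Wigner matrices. \emph{Bernoulli} 29 (2023).

\bibitem{FK} Y.~V. Fyodorov and B.~A. Khoruzhenko. Nonlinear analogue of the May--Wigner instability transition. \emph{Proc. Natl. Acad. Sci. USA} 113 (2016).

\bibitem{Ge} S.~Ge. \emph{The eigenvalue spacing of IID random matrices and related least singular value results}. Ph.D. thesis, UCLA, 2017.

\bibitem{Geman} S.~Geman. The spectral radius of large random matrices. \emph{Ann. Probab.} 14 (1986).

\bibitem{GH} A.~Guionnet and J.~Husson. Large deviations for the largest eigenvalue of Rademacher matrices. \emph{Ann. Probab.} 48 (2020).

\bibitem{Han} Y.~Han. Large deviations of the spectral radius of iid subgaussian random matrices. arXiv:2610.05498.

\bibitem{LTV} G.~V. Livshyts, K.~Tikhomirov and R.~Vershynin. The smallest singular value of inhomogeneous square random matrices. \emph{Ann. Probab.} 49 (2021).

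\bibitem{LO} K.~Luh and S.~O'Rourke. Eigenvectors and controllability of non-Hermitian random matrices and directed graphs. \emph{Electron. J. Probab.} 26 (2021).

\bibitem{MO} A.~Maltsev and M.~Osman. Bulk universality for complex non-Hermitian matrices with independent and identically distributed entries. arXiv:2310.11429.

\bibitem{May} R.~M. May. Will a large complex system be stable? \emph{Nature} 238 (1972).

\bibitem{Mo} M.~Y. Mo. Rank 1 real Wishart spiked model. \emph{Comm. Pure Appl. Math.} 65 (2012).

\bibitem{RS} B.~Rider and C.~D. Sinclair. Extremal laws for the real Ginibre ensemble. \emph{Ann. Appl. Probab.} 24 (2014).

\bibitem{RV08} M.~Rudelson and R.~Vershynin. The Littlewood--Offord problem and invertibility of random matrices. \emph{Adv. Math.} 218 (2008).

\bibitem{RV09} M.~Rudelson and R.~Vershynin. Smallest singular value of a random rectangular matrix. \emph{Comm. Pure Appl. Math.} 62 (2009).

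\bibitem{Wang} D.~Wang. The largest eigenvalue of real symmetric, Hermitian and Hermitian self-dual random matrix models with rank one external source, part I. arXiv:1012.4144.

\bibitem{XZ} Y.~Xu and Q.~Zeng. Large deviations for the extremal eigenvalues of Ginibre ensembles. Preprint, 2025.

\end{thebibliography}

\end{document}
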